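\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Structure of orbitals and densities at the nuclei]{Structure of orbitals and densities at the nuclei: from multiconfiguration equations to exact eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
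Fournais, M. and T. Hoffmann-Ostenhof, and S\o rensen proved that near a nucleus, placed at $0$, multiconfiguration orbitals and densities have the form $f_1+|x|f_2$ with $f_1,f_2$ real analytic. They left open whether the exact density has this form. We strengthen their theorem to one with a quantitative radius of analyticity, and then treat exact eigenfunctions. For every eigenfunction of every molecule, the natural orbitals have the above form up to an error $O(|x|^\nu)$, for all $\nu<7$, while the density satisfies
\[
\rho(x)=P(x)+|x|Q(x)+\tfrac{2Z}{945}\,\Pi(0,0)\,|x|^6\log|x|+O(|x|^\nu).
\]
Here $P,Q$ are polynomials, $Z$ is the charge of the nucleus, and $\Pi$ is the pair density. The open question therefore has a negative answer, already for the ground state of helium.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $R_1,\dots,R_L\in\R^3$ be the distinct positions of nuclei with charges $Z_1,\dots,Z_L>0$, and put $Z=\sum_kZ_k$. The Hamiltonian of $N\ge2$ electrons in their field is
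\begin{equation}\label{eq:H}
H=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad
V(x)=-\sum_{k=1}^L\frac{Z_k}{|x-R_k|}.
\end{equation}
It acts in $\bigwedge^NL^2(\R^3;\C^q)$, where $q$ is the number of spin states ($q=2$ for physical electrons). For an eigenfunction $\Psi\in W^{2,2}$ of $H$, the \emph{density} and the \emph{pair density} are
\begin{align*}
\rho(x)&=N\int|\Psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N,\\
\Pi(x,y)&=N(N-1)\int|\Psi(x,y,x_3,\dots,x_N)|^2\,dx_3\cdots dx_N,
\end{align*}
with all spins summed. The \emph{natural orbitals} of $\Psi$ are the eigenfunctions, with non-zero eigenvalue, of its one-particle density matrix.

The multiconfiguration (MC) method replaces $\Psi$ by a linear combination of Slater determinants built from $M<\infty$ orthonormal orbitals $\varphi_i\in W^{1,2}(\R^3)$; see \cite{Lewin}. With spin suppressed, these solve
\begin{equation}\label{eq:MC}
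\gamma_i(-\Delta+V)\varphi_i+\sum_{j,m,n=1}^MA_{ijmn}\Big(\varphi_m\overline{\varphi_n}*\frac1{|\cdot|}\Big)\varphi_j=\sum_{j=1}^M\lambda_{ij}\varphi_j,
\end{equation}
with constants $\gamma_i>0$ and $A_{ijmn},\lambda_{ij}\in\C$. Put $\Phi=(\varphi_1,\dots,\varphi_M)^T$ and introduce the $M\times M$ matrices
\[
\cB(u,v)_{ij}=\gamma_i^{-1}\sum_{m,n}A_{ijmn}u_m\overline{v_n},\qquad
\cW=\cB(\Phi,\Phi)*\frac1{|\cdot|}-\Big(\frac{\lambda_{ij}}{\gamma_i}\Big).
\]
Then \eqref{eq:MC} reads $(-\Delta+V+\cW)\Phi=0$. By Hardy's inequality $\cW$ is bounded, so $\Phi\in W^{2,2}$ is bounded too. The Hartree--Fock equations are the case $M=N$, $\gamma_i=1$, $\lambda_{ij}=\varepsilon_i\delta_{ij}$, $\cB(u,v)=(v^*u)I-uv^*$. The natural orbitals of an exact eigenfunction are the counterparts of the $\varphi_i$ for $M=\infty$.

Fournais, M. and T. Hoffmann-Ostenhof, and S\o rensen \cite{MC} proved that each orbital in \eqref{eq:MC}, and hence the MC density, has the form
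\begin{equation}\label{eq:structure}
f_1(x)+|x-R_k|f_2(x),\qquad f_1,f_2\text{ real analytic},
\end{equation}
in some unspecified neighbourhood of $R_k$. Weighted analytic estimates for Hartree--Fock orbitals were later obtained by Maday and Marcati \cite{MM}.

Less is known about exact eigenfunctions. They have a structure like \eqref{eq:structure} at two-particle coalescence points \cite{KS}. At three-particle coalescence points they contain a logarithm, as predicted by Fock \cite{Fock} (see also \cite{Morgan}) and proved in \cite{Sharp}. The exact density is real analytic away from the nuclei \cite{Analytic}. At a nucleus it satisfies non-isotropic cusp conditions \cite{Noniso} and the bounds $|\partial^\alpha\rho(x)|\le C_\alpha|x-R_k|^{1-|\alpha|}$, $|\alpha|\ge1$ \cite{FS}. For atoms, its spherical average $\widetilde\rho$ has a second \cite{AHP} and a third \cite{Third} derivative at $0$. Whether $\rho$ has the form \eqref{eq:structure} was left open in \cite{MC} and asked again in \cite{FS}. The weaker question whether $\widetilde\rho$ is smooth on $[0,\infty)$ goes back to \cite{AHP}.

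Our first result contains the theorem of \cite{MC} and makes it quantitative. We use the Euclidean norm on $\C^M$ and the operator norm on matrices, and put $\|\cB\|=\sup_{|u|=|v|=1}\|\cB(u,v)\|$. Let $d_k$ be the distance from $R_k$ to the other nuclei ($d_k=\infty$ for an atom).

\begin{thm}\label{thm:MC}
There are absolute constants $c,C>0$ with the following property. Let $\Phi$ solve \eqref{eq:MC}, let $k\in\{1,\dots,L\}$, and let
\begin{equation}\label{eq:kappa}
\kappa\ge\max\big\{Z,\ d_k^{-1},\ \|\cW\|_\infty^{1/2},\ \|\cB\|^{1/4}\|\Phi\|_\infty^{1/2}\big\}.
\end{equation}
Then there are holomorphic maps $\Phi^{(1)},\Phi^{(2)}:\{\zeta\in\C^3:|\zeta|<c/\kappa\}\to\C^M$ with $|\Phi^{(1)}|+\kappa^{-1}|\Phi^{(2)}|\le C\|\Phi\|_\infty$ and
\[
\Phi(R_k+x)=\Phi^{(1)}(x)+|x|\Phi^{(2)}(x),\qquad x\in\R^3,\ |x|<c/\kappa.
\]
For every Hartree--Fock solution with all $\varepsilon_i\le0$ one may take $\kappa=C(Z+N^{2/3}+d_k^{-1})$, and then $\|\Phi\|^2_\infty\le C\kappa^3$.
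\end{thm}

For neutral Hartree--Fock atoms this gives a radius proportional to $1/Z$, common to all orbitals of all such solutions.

The main theorem concerns $M=\infty$. Let $\cP_n$ be the space of functions $P+|x|Q$ on $\R^3$, where $P$ and $Q$ are homogeneous polynomials of degrees $n$ and $n-1$. Equivalently, $\cP_n$ is spanned by the functions $|x|^nY(x/|x|)$ with $Y$ a spherical harmonic of degree at most $n$. Put $\cP_{\le m}=\cP_0+\dots+\cP_m$. Thus $\cP_{\le m}$ consists of the truncations at order $m$ of functions of the form \eqref{eq:structure}.

\begin{thm}\label{thm:main}
Let $\Psi$ be any eigenfunction of $H$, let $k\in\{1,\dots,L\}$, and let $6<\nu<7$.

\noindent{\rm(a)} For each spin component $\varphi$ of a natural orbital of $\Psi$ there is $p\in\cP_{\le6}$ such that
\[
\varphi(R_k+x)=p(x)+O(|x|^\nu)\qquad\text{as }x\to0.
\]
{\rm(b)} There is $p\in\cP_{\le6}$ such that, as $x\to0$,
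\begin{equation}\label{eq:main}
\rho(R_k+x)=p(x)+\frac{2Z_k}{945}\,\Pi(R_k,R_k)\,|x|^6\log|x|+O(|x|^\nu).
\end{equation}
\end{thm}

\begin{cor}\label{cor:no}
Let $q=2$ and let $\Psi$ be a ground state of $H$. Assume either that $N=2$, or that $L=1$ and $Z$ is sufficiently large depending on $N$. Then $\Pi(R_k,R_k)>0$ for every $k$. Consequently $\rho$ is not of the form \eqref{eq:structure} near any nucleus, even with $f_1,f_2\in C^6$, and its spherical average about $R_k$ is not $C^6$ up to radius $0$.
\end{cor}

Ground states exist when $Z>N-1$ \cite{Zhislin}. So both questions above have a negative answer, for every $N\ge2$. Helium and the hydrogen molecule are counterexamples.

\begin{remark}
(i) No decay of $\Psi$ is assumed, and the eigenvalue may be embedded.

(ii) The density is the sum $\sum_jn_j|\varphi_j|^2$ over the natural orbitals. By (a), the logarithm in \eqref{eq:main} occurs in no term of this sum.

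(iii) If MC densities converge in $L^1$ to a density as in Corollary~\ref{cor:no}, their functions $f_1,f_2$ cannot remain holomorphic and uniformly bounded on a fixed complex ball, by Montel's theorem. So the bounds available at finite rank must degenerate as $M\to\infty$.

(iv) If $\Pi(R_k,R_k)=0$, as always happens for $q=1$, then $\rho$ has the structure \eqref{eq:structure} up to $O(|x|^\nu)$. We do not decide what happens at higher orders in that case, or for the natural orbitals.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We cut the configuration space of electrons $2,\dots,N$ into balls, each of which sees at most one further collision, and rescale each ball to unit size. Rescaling by the distance to the singular set is borrowed from \cite{FS}. The contribution of one ball is given by the next proposition, which is proved in the appendices.

Fix $\nu\in(6,7)$ and $\sigma\in(\nu-3,4)$. For $x,y\in\R^3$ write
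\[
\xi=(x,y),\qquad r=|x|,\qquad s=|y|,\qquad t=|x-y|.
\]
Let $z\in\R^{3N-6}$ (this variable is absent if $N=2$), and put $\cD_\varrho=\{|\xi|<\varrho,\ |z|<\varrho\}$.

\begin{prop}\label{prop:local}
Let $0<\mu\le1$ and $F=-ar-a's+bt$, where $a,a',b$ are real and either $a'=a$ or $b=0$. Let $W$ be smooth with bounded derivatives, and suppose that
\[
\Delta u=\mu(\Delta F+W)u,\qquad|u|\le1,\qquad|u-u(0)|\le\mu\qquad\text{in }\cD_4.
\]
{\rm(a)} Let $\vartheta(y,z)$ be measurable and supported in the unit ball, with $\vartheta=\sum_{n\le3}\vartheta_n+O(s^\sigma)$ for $s\le1$, where $\vartheta_n(\cdot,z)$ is bounded in $\cP_n$. If $b\ne0$, assume that $\vartheta_1+\mu as\vartheta_0$ is linear in $y$. Then, for $r\le1$,
\[
\int\big(u(x,y,z)-u(0,y,z)\big)\vartheta\,dy\,dz=\mu p(x)+O(\mu r^\nu).
\]
{\rm(b)} Let $\chi(y,z)$ be smooth and supported in the unit ball. Then, for $r\le1$,
\begin{multline*}
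\int\big(|u(x,y,z)|^2-|u(0,y,z)|^2\big)\chi\,dy\,dz\\
=\mu p(x)+\frac{64\mu^3ab^2}{945}\Big(\int|u(0,0,z)|^2\chi(0,z)\,dz\Big)r^6\log r+O(\mu r^\nu).
\end{multline*}
In both cases $p\in\cP_{\le6}$. The coefficients of $p$ and the implied constants are bounded in terms of $\nu,\sigma,N$, bounds for $a,a',b$ and for the derivatives of $W$ and $\chi$, and the constants in the assumption on $\vartheta$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $R_k=0$. Each spin component $\psi$ of $\Psi$ is a scalar solution of the eigenvalue equation. By \cite[Theorem~1.2]{AHP} and the remark on molecules there, $\sup_{B(X,1)}|\nabla\psi|\le C\sup_{B(X,2)}|\psi|$ uniformly in $X\in\R^{3N}$. Together with Lemma~\ref{lem:bounded} this gives
\begin{equation}\label{eq:Lip}
\sup_{B(X,1)}\big(|\psi|+|\nabla\psi|\big)\le C\|\Psi\|_{L^2(B(X,3))}.
\end{equation}
In particular $\rho$ is bounded.

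\smallskip
\emph{Step 1: a partition of unity.}
Write $Y=(x_2,\dots,x_N)$. Call the subspaces $\{x_j=R_l\}$ and $\{x_j=x_l\}$ of $\R^{3N-3}$ \emph{collision planes}. Let $\delta(Y)$ be the minimum of $1$ and the distance from $Y$ to the second nearest collision plane ($\delta=1$ if there is only one plane). This function is $1$-Lipschitz. Two distinct planes are either parallel and disjoint, or meet in codimension $6$. Since $\nu-1<6$,
\begin{equation}\label{eq:codim}
\sup_{Y'}\int_{B(Y',5)}\delta(Y)^{1-\nu}\,dY<\infty.
\end{equation}

Put $c_0=\min\{1,d_k\}/500$. Take a Whitney partition of unity $(\chi_i)$ on $\{\delta>0\}$. Thus $\chi_i\ge0$ is supported in a ball $B(Y_i^0,\mu_i^0)$ with $\mu_i^0=c_0\delta(Y_i^0)$, these balls have bounded overlap, and $|\partial^\alpha\chi_i|\le C_\alpha(\mu_i^0)^{-|\alpha|}$.

If no plane meets $B(Y_i^0,20\mu_i^0)$, put $Y_i=Y_i^0$ and $\mu_i=\mu_i^0$. Otherwise let $Y_i$ be the projection of $Y_i^0$ onto the nearest plane, and put $\mu_i=21\mu_i^0$. In both cases $\chi_i$ is supported in $B(Y_i,\mu_i)$. At most one plane meets $B(Y_i,20\mu_i)$, and that plane contains $Y_i$.

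Let $m_i=\|\Psi\|_{L^2(\R^3\times B(Y_i,4))}$. By bounded overlap, Fubini's theorem and \eqref{eq:codim},
\begin{equation}\label{eq:sum}
\sum_im_i^2\mu_i^{3N-2-\nu}\le C\int\|\Psi\|^2_{L^2(\R^3\times B(Y,5))}\,\delta(Y)^{1-\nu}\,dY<\infty.
\end{equation}

\smallskip
\emph{Step 2: rescaling.}
Fix $i$. Put $x_1=\mu_ix$ and $Y=Y_i+\mu_iT(y,z)$, where $T$ is orthogonal and the plane through $Y_i$, if there is one, is $\{y=0\}$. If that plane is $\{x_j=0\}$, take $y=x_j/\mu_i$.

By \eqref{eq:Lip}, the function $u=\psi/(Cm_i)$ satisfies the assumptions of Proposition~\ref{prop:local} with $\mu=\mu_i$ and $a=Z_k/2$. Indeed, $\Delta F=-2a/r-2a'/s+4b/t$. For the plane $\{x_j=0\}$ we take $a'=a$ and $b=1/4$. In all other cases $b=0$, and $a'$ is $Z_l/2$, $-1/(2\sqrt2)$ or $0$. The remaining Coulomb terms and the eigenvalue make up $\mu_iW$. The derivatives of $W$ on $\cD_4$ are bounded uniformly in $i$, by Step 1.

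\smallskip
\emph{Step 3: the density.}
We return to unscaled $x$ and put $\rho_i(x)=\int|\psi(x,Y)|^2\chi_i(Y)\,dY$. For $|x|\le\mu_i$, Proposition~\ref{prop:local}(b) gives
\begin{multline}\label{eq:piece}
\rho_i(x)-\rho_i(0)=m_i^2\mu_i^{3N-2}\Big[p_i(x/\mu_i)+O\big((|x|/\mu_i)^\nu\big)\Big]\\
+\beta_i|x|^6\log(|x|/\mu_i).
\end{multline}
Here the $p_i$ are bounded in $\cP_{\le6}$, and
\[
\beta_i=\frac{2Z_k}{945}\sum_{j=2}^N\int_{\{x_j=0\}}|\psi(0,Y)|^2\chi_i(Y)=O(m_i^2\mu_i^{3N-6}).
\]

Formula \eqref{eq:piece} remains true for $\mu_i\le|x|\le1/2$. In that range its left side is $O(m_i^2\mu_i^{3N-3}|x|)$ by \eqref{eq:Lip}. This quantity and both explicit terms on the right are then dominated by the error term.

By \eqref{eq:sum}, the errors in \eqref{eq:piece} sum to $O(|x|^\nu)$. For the same reason the coefficients of $m_i^2\mu_i^{3N-2}p_i(x/\mu_i)$, and the numbers $\beta_i$ and $\beta_i\log\mu_i$, are absolutely summable. Moreover $\sum_i\chi_i=1$ almost everywhere, both on $\R^{3N-3}$ and on each plane $\{x_j=0\}$. Summing over $i$ and over the spin components, and multiplying by $N$, we obtain \eqref{eq:main}.

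\smallskip
\emph{Step 4: the natural orbitals.}
By its eigenvalue equation, $\varphi$ is a finite linear combination of functions
\[
\int\psi(x,Y)\Theta(Y)\,dY,\qquad\Theta(Y)=\int\psi'(x',Y)g(x')\,dx'.
\]
Here $\psi$ and $\overline{\psi'}$ are components of $\Psi$, and $g$ is a component of the orbital. The same equation gives $|g|\le C\rho^{1/2}$, so $g\in L^2\cap L^\infty$. We claim that, in the coordinates of Step 2, $\vartheta=\chi_i\Theta/m_i$ satisfies the assumptions of Proposition~\ref{prop:local}(a) uniformly in $i$.

Fix $|z|\le1$ and let $Y_z$ be the point with coordinates $(0,z)$. For $x'\in\R^3$ let $10\lambda$ be the minimum of $\mu_i$ and the distances from $x'$ to the nuclei and to the $N-1$ electron positions in $Y_z$. Put $m(x')=\|\Psi\|_{L^2(B((x',Y_z),3))}$. Within distance $7\lambda$ of $(x',Y_z)$, the potential can be singular only on $\{y=0\}$.

Rescale by $\lambda$, and apply Lemma~\ref{lem:expansion} with $d=3$ to the function $(\psi'-\psi'(x',Y_z))/(\lambda m(x'))$, which is bounded by \eqref{eq:Lip}. We get
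\[
\psi'(x',Y)=\psi'(x',Y_z)+m(x')\lambda\Big[q(\mu_iy/\lambda)+O\big((\mu_is/\lambda)^\sigma\big)\Big],
\]
with $q$ bounded in $\cP_{\le3}$ and $q(0)=0$. This holds first for $\mu_is\le\lambda$, and then for all $s\le1$ by \eqref{eq:Lip}, as in Step 3. By \eqref{eq:termwise}, the term of degree one is $-\mu_ia's\,\psi'(x',Y_z)$ plus a linear function of $y$.

Now $\|m\|_2+\|m\|_\infty\le Cm_i$ and $\sigma-1<3$. Therefore
\[
\int|g(x')|\,m(x')\,\lambda\,(\mu_i/\lambda)^\sigma\,dx'\le Cm_i.
\]
We may thus integrate the expansion against $g$. Multiplying by the Taylor expansion of $\chi_i$ in $y$ proves the claim.

It follows that $\int\psi(x,Y)\Theta(Y)\chi_i(Y)\,dY$ satisfies \eqref{eq:piece} with $\beta_i=0$. Summing as in Step 3 proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
For $N=q=2$, the ground state is the spin singlet times a multiple of the non-negative ground state of the scalar operator. The latter is positive everywhere, by Harnack's inequality for Kato class potentials \cite{AS}. Hence $\Pi(R_k,R_k)>0$.

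Let now $L=1$ and $R_1=0$. Suppose that $\Pi(0,0)=0$ for normalized ground states along a sequence $Z\to\infty$. A dilation turns $Z^{-2}H$ into
\[
H_0+Z^{-1}\sum_{i<j}|x_i-x_j|^{-1},\qquad H_0=\sum_j\big(-\Delta_j-|x_j|^{-1}\big).
\]
The lowest eigenvalue $E_0$ of $H_0$ is isolated and has finite multiplicity. The dilated ground states $\Psi_Z$ have energy $E_0+O(1/Z)$, and $\langle\Psi_Z,H_0\Psi_Z\rangle\le E_0+C/Z$. So a subsequence converges in $L^2$ to a ground state $\Psi_\infty$ of $H_0$. Lemma~\ref{lem:bounded}, applied first to $\Psi_Z$ and then to $\Psi_Z-\Psi_\infty$, shows that the convergence is locally uniform. Hence $\Psi_\infty$ vanishes on $\{x_1=x_2=0\}$.

On the other hand $\Psi_\infty=\phi_\uparrow\wedge\phi_\downarrow\wedge\Xi$, where $\phi$ is the $1s$ orbital and $\Xi\neq0$ is built from orbitals orthogonal to $\phi_\uparrow$ and $\phi_\downarrow$. The scalar product of $\Psi_\infty(0\!\uparrow,0\!\downarrow,\cdot)$ with $\Xi$ is a non-zero multiple of $\phi(0)^2\ne0$. This is a contradiction.

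The remaining assertions follow by comparing \eqref{eq:main} with Taylor's formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:MC}}

In place of the Kustaanheimo--Stiefel transform used in \cite{MC}, we solve a Dirichlet problem in a Banach algebra of functions of the form \eqref{eq:structure}. Its norm is modelled on Eymard's Fourier algebra \cite{Eymard}. All constants in this section are absolute.

\smallskip
\emph{Step 1: the algebra.}
Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$, with the normalized $L^2$ product, and let $P_l$ be the Legendre polynomial. The addition theorem gives unit vectors $e_l(\omega)\in\mathcal H_l$, $\omega\in\mathbb S^2$, with
\[
\langle e_l(\omega),e_l(\omega')\rangle=P_l(\omega\cdot\omega'),\qquad v(\omega)=\sqrt{2l+1}\,\langle v,e_l(\omega)\rangle\quad(v\in\mathcal H_l).
\]
A \emph{block} is a function $r^n\langle v,e_l(x/r)\rangle$ on the unit ball, with $l\le n$ and $|v|\le1$. For a real Banach space $E$, let $\cA(E)$ consist of all sums $\sum_ib_iv_i$ with blocks $b_i$, vectors $v_i\in E$, and $\sum\|v_i\|<\infty$. The infimum of $\sum\|v_i\|$ over all such representations is a complete norm. It dominates the supremum norm.

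It is classical that $P_lP_{l'}=\sum_{j\le l+l'}\alpha_jP_j$ with $\alpha_j\ge0$ and $\sum\alpha_j=1$. So $e_l(\omega)\otimes e_{l'}(\omega)\mapsto\bigoplus_j\sqrt{\alpha_j}\,e_j(\omega)$ preserves scalar products. For $|v|,|v'|\le1$ it follows that
\[
\langle v,e_l\rangle\langle v',e_{l'}\rangle=\sum_j\sqrt{\alpha_j}\,\langle v_j,e_j\rangle\qquad\text{with }\sum_j|v_j|^2\le1.
\]
Since $\sum\sqrt{\alpha_j}|v_j|\le1$, every bounded bilinear map $E\times E\to E$ acts on $\cA(E)$ without increase of norm.

Let $G$ be the inverse of $-\Delta$ on the unit ball with Dirichlet conditions. For $Y\in\mathcal H_l$ and $l\le n$,
\[
G(r^{n-1}Y)=\frac{(r^l-r^{n+1})Y}{(n+1)(n+2)-l(l+1)},
\]
and the denominator is at least $2$. Hence $f\mapsto G(f/r)$ and $f\mapsto Gf$ have norm at most $1$ on $\cA(E)$. The same holds on $L^\infty(B(0,1);E)$, because $G$ has a positive kernel and $G(1/r)\le1/2$.

\smallskip
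\emph{Step 2: the fixed point.}
Assume $R_k=0$. Let $\eta\le1/4$ be a small absolute constant, put $\epsilon=\eta/\kappa$, and let $V'=V+Z_k/r$. Define
\[
U(x)=\big(\eta^2\Phi(\epsilon x)/\|\Phi\|_\infty,\ \epsilon^2(\cW+V')(\epsilon x)\big),\qquad|x|<2.
\]
It takes values in $E=\C^M\times\C^{M\times M}$, which we give the maximum of the two norms. Recall that $-\Delta\cW=4\pi\cB(\Phi,\Phi)$, and that $V'$ is harmonic for $|x|<d_k$. By \eqref{eq:kappa},
\[
\|U\|\le3\eta^2,\qquad\Delta U=r^{-1}\Lambda U+Q(U,U),
\]
where $\Lambda$ is linear with $\|\Lambda\|\le\eta$, and $Q$ is real bilinear with $\|Q\|\le4\pi$.

The interior estimate $\|\nabla f\|\le C(\sup\|f\|+\sup\|\Delta f\|)$ holds for $E$-valued functions with the scalar constant, as one sees by applying linear functionals. Iterating it on annuli gives $\|\partial^\alpha U\|\le C\eta^2$ on $\mathbb S^2$ for $|\alpha|\le4$. Let $U_0$ be the harmonic extension of $U|_{\mathbb S^2}$. Expanding in an orthonormal basis of spherical harmonics, we find
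\[
\|U_0\|_{\cA(E)}\le\sum_l\frac{(2l+1)^{3/2}}{(1+l(l+1))^2}\,\sup_{\mathbb S^2}\|(1-\Delta_{\mathbb S^2})^2U\|\le C\eta^2.
\]
For small $\eta$, the map $f\mapsto U_0-G(r^{-1}\Lambda f+Q(f,f))$ is therefore a contraction of the closed ball of radius $\eta$, both in $\cA(E)$ and in $L^\infty$. Its fixed point in $L^\infty$ is $U$. By uniqueness, $U\in\cA(E)$ with norm at most $\eta$.

According to the parity of $n-l$, a block equals $P$ or $rP$, where $P$ is a homogeneous polynomial with $|P|\le1$ on $\mathbb S^2$. For $v,v'\in\R^3$, apply Bernstein's inequality for polynomials bounded on $[-1,1]$ to $\tau\mapsto P(v+\tau v')$. It gives
\[
|P(v+iv')|\le\big((1+\sqrt2)(|v|+|v'|)\big)^{\deg P}.
\]
So $|P|\le1$ on the complex ball of radius $1/4$. Summing the two kinds of blocks separately and scaling back gives $\Phi^{(1)}$ and $\Phi^{(2)}$ with the stated bounds.

\smallskip
\emph{Step 3: Hartree--Fock solutions.}
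Here $\|\cB\|\le2$. Put $A=\||\Phi|^2*|\cdot|^{-1}\|_\infty$. The direct operator minus the exchange operator lies between $0$ and $A$, and $-\Delta+V\ge-Z^2/4$. Hence $|\varepsilon_i|\le Z^2/4$.

Let $f=\sum c_i\varphi_i$ with $\sum|c_i|^2=1$. The equations and Hardy's inequality give
\[
\|\Delta f\|_2\le Z^2/4+A+2Z\|\Delta f\|_2^{1/2}.
\]
Thus $\|f\|_\infty^2\le C\|\Delta f\|_2^{3/2}\le C(Z^2+A)^{3/2}$. Taking the supremum over $(c_i)$ yields $\|\Phi\|_\infty^2\le C(Z^2+A)^{3/2}$.

Since $\int|\Phi|^2=N$, we also have $A\le CN^{2/3}\|\Phi\|_\infty^{2/3}$. The last two inequalities imply $A\le C(Z^2+N^{4/3})$. Finally $\|\cW\|_\infty\le2A+Z^2/4$, and the assertion follows. \qed

\appendix

\section{Expansions at coalescence points}

We prove an asymptotic form of Fock's expansion \cite{Fock}, with parameters, and with a remainder that can itself be expanded in $x$. The method is the classical one for conical singularities \cite{Kondratiev}, combined with differentiation parallel to the singular set as in \cite{Analytic,FS}. The first two lemmas are standard; their proofs follow Stummel \cite{Stummel} and Bers \cite{Bers}.

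\begin{lemma}\label{lem:bounded}
Let $O'\Subset O\subset\R^D$ be bounded open sets, and let $\omega$ be a sum of inverse distances to finitely many affine subspaces of codimension $3$. If $U\in L^2(O;\C^m)$ and $|\Delta U|\le(1+\omega)(A|U|+B)$, then
\[
\sup_{O'}|U|\le C(\|U\|_2+B).
\]
Here $C$ depends only on $O,O',A$ and the number of subspaces.
\end{lemma}

\begin{proof}
Let $O_2\Subset O_1\subset O$. In $O_1$, the function $U$ differs from the Newton potential of $1_{O_1}\Delta U$ by a harmonic function whose $L^1$ norm is at most $C(\|U\|_2+B)$. The integral $\int_O|X-X'|^{5/2-D}(1+\omega(X'))^2dX'$ is bounded in $X\in O$. So the Cauchy--Schwarz inequality gives
\[
|U|^2\le C\,|\cdot|^{3/2-D}*(1_{O_1}|U|^2)+C(\|U\|_2+B)^2\qquad\text{in }O_2.
\]
Finitely many applications of Young's inequality, on shrinking sets, finish the proof.
\end{proof}

We now treat two cases together. For $d=3$, let $\xi=x$ and let the list $(\omega_i)$ consist of $1/r$. For $d=6$, let $\xi=(x,y)$ and $(\omega_i)=(1/r,1/s,1/t)$. Put $\omega=\sum\omega_i$ and $\Omega=\operatorname{span}\{\omega_i\}$. A product of function spaces means the span of the products.

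\begin{lemma}\label{lem:Poisson}
Let $\tau>0$ be a non-integer. Suppose that $|v|\le1$ and $|\Delta v|\le|\xi|^{\tau-1}\omega$ in a ball about $0\in\R^d$. Then there is a harmonic polynomial $h$ of degree less than $\tau$ with $|v-h|\le C|\xi|^\tau$. The constant $C$ and the coefficients of $h$ are bounded independently of $v$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\tau\rfloor$. Subtract from the Newton kernel $c_d|\xi-\xi'|^{2-d}$ its Taylor polynomial of degree $m$ at $\xi=0$, which is harmonic in $\xi$. Let $v_0$ be the integral of the result against $\Delta v(\xi')$.

A dyadic shell $|\xi'|\sim\lambda$ on which $|\xi'|\ge2|\xi|$ contributes $O(|\xi|^{m+1}\lambda^{\tau-m-1})$. Any other shell contributes $O(\sum_{j\le m}|\xi|^j\lambda^{\tau-j})$, because
\[
\int_{|\xi'|<\lambda}|\xi-\xi'|^{2-d}\omega(\xi')\,d\xi'\le C\lambda.
\]
Summing over the shells gives $v_0=O(|\xi|^\tau)$. The function $v-v_0$ is bounded and harmonic, and we take for $h$ its Taylor polynomial of degree $m$.
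\end{proof}

Say that $e$ \emph{has degree $n$} if it is a finite sum $\sum_j|\xi|^n(\log|\xi|)^jh_j(\xi/|\xi|)$ with bounded $h_j$. For $d=3$ let $\cE_n=\cP_n$. For $d=6$ let $\cE_0=\C$ and
\[
\cE_n=\sum_{0<j<n}\cE_j\cE_{n-j}+\{e\text{ of degree }n:\ \Delta e\in\Omega\cE_{n-1}\}.
\]
A harmonic function of degree $n$ is a homogeneous polynomial, so $\cE_n$ is finite dimensional. It contains the homogeneous polynomials of degree $n$, and it is invariant under dilations and complex conjugation. For $d=6$ we have $\cE_1=\operatorname{span}\{x_i,y_i,r,s,t\}$, where from now on $x_i,y_i$ denote Cartesian components. In both cases
\begin{equation}\label{eq:onto}
\Omega\cE_{n-1}\subset\Delta\cE_n,\qquad n\ge1.
\end{equation}

For $d=3$, \eqref{eq:onto} is clear from the description of $\cP_n$ by spherical harmonics. For $d=6$, let $g$ be a polynomial in $\log|\xi|$ whose coefficients are functions on $\mathbb S^5$. With primes denoting derivatives in $\log|\xi|$,
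\begin{equation}\label{eq:polar}
\Delta(|\xi|^ng)=|\xi|^{n-2}\big(g''+(2n+4)g'+(n(n+4)+\Delta_{\mathbb S^5})g\big).
\end{equation}
The bracket can be made equal to any polynomial with coefficients in $L^2(\mathbb S^5)$, by solving separately on the kernel of $n(n+4)+\Delta_{\mathbb S^5}$ and on its orthogonal complement. For a source in $\Omega\cE_{n-1}$, the coefficients of $g$ are bounded by Lemma~\ref{lem:bounded}, and the singularity at $\xi=0$ is removable. This proves \eqref{eq:onto}.

Now let $z$ be a parameter of any dimension. Let $\cC_d(\cD_\varrho)$ be the class of functions $f(\xi,z)$ for which there are $f_n(\cdot,z)\in\cE_n$, smooth in $z$ with bounded derivatives, such that
\begin{equation}\label{eq:class}
\Big|\partial_z^\alpha\Big(f-\sum_{n\le m}f_n\Big)\Big|\le C_{\alpha,m}|\xi|^{m+1/2}\qquad\text{for all }\alpha,m.
\end{equation}
The $f_n$ are unique. This class is an algebra. It contains the $\cE_n$ and all smooth functions with bounded derivatives. A family in it is \emph{bounded} if all the bounds just listed are uniform.

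\begin{lemma}\label{lem:expansion}
Let $u$ be bounded and satisfy $\Delta u=\sum_i\omega_i(g^iu+f^i)$ in $\cD_\varrho$, with $g^i,f^i\in\cC_d(\cD_\varrho)$. Then $u\in\cC_d(\cD_{\varrho'})$ for $\varrho'<\varrho$, and
\begin{equation}\label{eq:termwise}
\Delta_\xi u_n=T_n:=\sum_i\omega_i(g^iu+f^i)_{n-1}-\Delta_zu_{n-2},
\end{equation}
where terms with negative index are zero. Uniform bounds on $\sup|u|$ and on the $g^i,f^i$ give a bounded family in $\cC_d(\cD_{\varrho'})$.
\end{lemma}

\begin{proof}
Suppose that the $z$-derivatives of $u$ of order at most $j$ are locally bounded. Their Laplacians are then in $L^2_{\rm loc}$, so they lie in $W^{2,2}_{\rm loc}$. Lemma~\ref{lem:bounded} now applies to the vector of all $z$-derivatives of order at most $j+1$. By induction all $\partial_z^\alpha u$ are locally bounded. They are also continuous, since their Laplacians are $O(\omega)$.

Suppose that $u_0,\dots,u_{m-1}$ satisfy \eqref{eq:termwise}, and that \eqref{eq:class} holds for $u$ with $m-1$ in place of $m$. For $m=0$ this has just been shown. The function $T_m$ depends only on these terms. For $m\ge1$ it lies in $\Omega\cE_{m-1}$, and $T_0=0$. Using a fixed linear right inverse in \eqref{eq:onto}, choose $u_m'(\cdot,z)\in\cE_m$ with $\Delta_\xi u_m'=T_m$.

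Put $v=u-\sum_{n<m}u_n-u_m'$. The equation gives
\[
|\Delta_\xi\partial_z^\alpha v|\le C|\xi|^{m-1/2}\omega.
\]
By Lemma~\ref{lem:Poisson}, $\partial^\alpha_zv=h_\alpha+O(|\xi|^{m+1/2})$, with $h_\alpha(\cdot,z)$ a harmonic polynomial. It is homogeneous of degree $m$, because $\partial_z^\alpha v=O(|\xi|^{m-1/2})$. Thus
\[
h_\alpha(\xi,z)=\lim_{\lambda\to0}\lambda^{-m}\partial_z^\alpha v(\lambda\xi,z)
\]
uniformly in $z$, and so $h_\alpha=\partial_z^\alpha h_0$. Setting $u_m=u_m'+h_0$ completes the induction. Every estimate used is uniform in the data.
\end{proof}

From now on $\cE_n$ and $\Omega$ refer to $d=6$. Consider functions $f$ on $\{r,s,|z|\le1\}$. For $\tau\ge0$, write $f\in\cS^\tau$ if $|f|\le C|\xi|^\tau$ and, for each $(y,z)$ with $y\neq0$, there is $p_{y,z}\in\cP_{\le6}$ with
\begin{equation}\label{eq:S}
|f(x,y,z)-p_{y,z}(x)|\le Cs^\tau(r/s)^\nu\qquad\text{for }r\le s/8.
\end{equation}
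By equivalence of norms on $\cP_{\le6}$, the part of $p_{y,z}$ of degree $n$ is $O(s^\tau(r/s)^n)$. It follows that $\cS^0\cS^\tau\subset\cS^\tau$. It also follows that, for $\tau=\sigma$, \eqref{eq:S} holds for all $r\le1$. Since $\sigma-\nu>-3$, integration gives
\begin{equation}\label{eq:intS}
\int_{s<1}f\,dy\in\cP_{\le6}+O(r^\nu)\qquad\text{for }f\in\cS^\sigma,
\end{equation}
with bounds that depend only on the constant $C$ of $f$.

\begin{lemma}\label{lem:remainder}
{\rm(a)} Each $e\in\cE_n$ is of class $\cC_3$, with $y$ as the parameter, near every point $(0,y_0)$ with $y_0\ne0$. Moreover $\cE_n\subset\cS^\tau$ for $0\le\tau<n$.

\noindent{\rm(b)} Let $u$ be bounded and satisfy $\Delta u=(V_1+W_1)u+V_2+W_2$ in $\cD_4$, where $V_j\in\Omega$ and the $W_j$ are smooth with bounded derivatives. Then $u-\sum_{n\le3}u_n\in\cS^\sigma$, uniformly for bounded data.
\end{lemma}

\begin{proof}
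(a) Let $|y_0|=1$. The functions $s^{\pm1}$ and $t^{\pm1}$ are smooth on $\{r<1/3,\ |y-y_0|<1/3\}$. Use Lemma~\ref{lem:expansion} with $d=3$ and induction on $n$. It shows that each $e\in\cE_n$ is of class $\cC_3$ on every smaller such set, uniformly in $y_0$. Dilation invariance gives
\[
e(\lambda\xi)=\lambda^n\sum_j(\log\lambda)^je_j(\xi),\qquad e_j\in\cE_n.
\]
Taking $\lambda=s$ proves (a).

(b) By Lemma~\ref{lem:expansion} with $d=6$, the function $v=u-\sum_{n\le3}u_n$ is $O(|\xi|^\sigma)$ in $\cD_3$. Put $S=\Delta v-(V_1+W_1)v$. Expand $W_1,W_2$ in $\xi$ by Taylor's formula and use \eqref{eq:termwise} for $n\le3$. This shows that $S$ is a finite sum of terms $h\,\omega_ie$, with $h$ smooth and $e\in\cE_n$ for some $n\ge3$.

For $0<\lambda\le1$ and $|z_0|\le1$, put $v_\lambda(\xi,z)=\lambda^{-\sigma}v(\lambda\xi,z_0+\lambda z)$. Near $(0,y_0,0)$, with $|y_0|=1$, these functions are uniformly bounded, and
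\[
\Delta v_\lambda=\big(\lambda V_1+\lambda^2W_1(\lambda\xi,z_0+\lambda z)\big)v_\lambda+\lambda^{2-\sigma}S(\lambda\xi,z_0+\lambda z).
\]
After multiplication by $r$, the coefficient and the source are bounded in $\cC_3$. This follows from (a), because $\lambda^{1+n-\sigma}|\log\lambda|^j$ is bounded for $n\ge3$. Lemma~\ref{lem:expansion} with $d=3$, used at $\lambda=s$, now gives \eqref{eq:S}.
\end{proof}

\section{The coefficient of the logarithm}

Let $J=\nabla(r+s)\cdot\nabla t$, a bounded function on $\R^6$. Since $2J-\Delta((r+s)t)\in\Omega\cE_1$, \eqref{eq:onto} provides $w\in\cE_2$ with
\[
\Delta w=J.
\]
In particular $w\in C^1$. By averaging we may take $w$ real, invariant under simultaneous rotations of $x$ and $y$, and symmetric in $x,y$. This is the non-trivial part of the second Fock coefficient. Its Legendre components have been studied in the physics literature (see \cite{LB} and the references there). We derive the few values that we need.

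Put $I[f](x)=\int_{s<1}f(x,y)\,dy$. Write $\ell(f)=\beta$ if
\[
I[f]\in\cP_{\le6}+\beta r^6\log r+O(r^\nu)\qquad\text{for }r\le1.
\]

\begin{lemma}\label{lem:integrals}
{\rm(a)} $\ell$ vanishes on all polynomials in $x_i,y_i,r,s,t$, and on $w$, $x_iw$, $y_iw$ and $rw$.

\noindent{\rm(b)} $\ell(sw)=-\pi/315$ and $\ell(tw)=16/945$.

\noindent{\rm(c)} If $e\in\cE_3$ and $\Delta e\in(\alpha_1/r+\alpha_2/s+\alpha_3/t)w+\Omega\cE_1\cE_1$, then $\ell(e)=\pi\alpha_2/630$.
\end{lemma}

\begin{proof}
Let $\theta$ be the angle between $x$ and $y$. Put $r_<=\min\{r,s\}$, $r_>=\max\{r,s\}$ and $\tau=r_</r_>$. The coefficients of $P_l(\cos\theta)$ in $1/t$ and in $t$ are
\begin{equation}\label{eq:Legendre}
\frac{\tau^l}{r_>}\qquad\text{and}\qquad r_>\Big(\frac{\tau^{l+2}}{2l+3}-\frac{\tau^l}{2l-1}\Big).
\end{equation}

\emph{Step 1: monomials.}
We show that $I[s^jt^my^\alpha]\in\sum_n\cP_n$ for all integers $j,m\ge-1$. For even $m$ the integral is a polynomial. Let $m$ be odd. It suffices to treat $s^jY(y/s)t^m$, where $Y$ is a spherical harmonic of degree $l$ and $j\ge l-1$.

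Multiplying the expansion of $1/t$ repeatedly by $t^2$, we see that the $l$-th Legendre coefficient of $t^m$ is a combination of $r_>^m\tau^{l+2i}$ with $0\le2i\le m+1$. So the integral is $Y(x/r)$ times a combination of
\[
r^{j+m+3}\qquad\text{and}\qquad r^{l+2i}\int_r^1s^{j+2+m-l-2i}\,ds.
\]
The exponent of $s$ is non-negative, so no logarithm occurs. All the resulting powers of $r$ are at least $l$, as required.

\smallskip
\emph{Step 2: the function $w$.}
We have $J=(\partial_r+\partial_s)t$ at fixed $\theta$. Its Legendre coefficients are therefore
\[
J_l(\tau)=\frac{(l-1)\tau^l-l\tau^{l-1}}{2l-1}+\frac{(l+2)\tau^{l+1}-(l+1)\tau^{l+2}}{2l+3}.
\]
By \eqref{eq:polar}, $w$ is a homogeneous function plus $\log|\xi|$ times a harmonic quadratic polynomial. By symmetry this polynomial is $K\,x\cdot y$ for a constant $K$.

Projecting \eqref{eq:polar} onto $x\cdot y$ gives $8K\int_{\mathbb S^5}(x\cdot y)^2=\int_{\mathbb S^5}J\,x\cdot y$. With $r=\sin\phi$ and $s=\cos\phi$, this reads
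\[
8K\int_0^{\pi/4}r^4s^4\,d\phi=\int_0^{\pi/4}\Big(-r^3s^3+\frac35r^5s-\frac25r^6\Big)d\phi.
\]
The two integrals equal $3\pi/512$ and $(2-\pi)/32$. Hence
\begin{equation}\label{eq:K}
K=\frac4{3\pi}-\frac23,
\end{equation}
in agreement with \cite{Fock,Sharp}.

For $r\le s$, the $l$-th Legendre coefficient of $w-K\,x\cdot y\log s$ has the form $s^2f_l(\tau)$, with $f_l$ bounded. The equation $\Delta w=J$ becomes
\begin{equation}\label{eq:ODE}
(1+\tau^2)f_l''+\Big(\frac2\tau-4\tau\Big)f_l'+\big(6-l(l+1)(1+\tau^{-2})\big)f_l=J_l-3K\delta_{l1}\tau.
\end{equation}
By Lemma~\ref{lem:remainder}(a) and rotation invariance, for $r\le s$,
\begin{equation}\label{eq:w}
w=K\,x\cdot y\log s+s^2\sum_{l\le m\le6}c_{lm}\tau^mP_l(\cos\theta)+O(s^2\tau^7).
\end{equation}
This expansion satisfies the equation term by term. That is,
\[
(m-l)(m+l+1)c_{lm}+(4-m-l)(5-m+l)c_{l,m-2}
\]
equals the coefficient of $\tau^{m-2}$ on the right side of \eqref{eq:ODE}. For $l=0,1$ this gives
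\begin{gather*}
c_{04}=-\frac1{60},\qquad c_{05}=0,\qquad c_{06}=\frac1{1260},\\
c_{13}=-\frac{3K}{10},\qquad c_{15}=-\frac1{70}-\frac{3K}{140},\qquad c_{16}=0.
\end{gather*}

The recursion does not determine $c_{22}$ and $c_{33}$. For these we use that $w$ is $C^1$ and symmetric in $x,y$, which gives $f_l'(1)=f_l(1)$ for $l=2,3$. Equation \eqref{eq:ODE} has the polynomial solutions
\[
g_2=\frac{7\tau^2}{36}-\frac{\tau^3}9+\frac{3\tau^4}{28}-\frac{\tau^5}{252},\qquad
g_3=\frac{7\tau^3}{90}-\frac{3\tau^4}{40}+\frac{2\tau^5}{27}-\frac{7\tau^6}{1080}.
\]
For them, $g_l'(1)-g_l(1)$ equals $5/18$ and $7/36$. The bounded solutions of the homogeneous equation are the multiples of
\begin{align*}
h_l(\tau)&=\tau^l\,{}_2F_1\big(-\tfrac32,\,l-1;\,l+\tfrac32;\,-\tau^2\big)\\
&=\frac{\tau^l}{B(l-1,\frac52)}\int_0^1v^{l-2}(1-v)^{3/2}(1+\tau^2v)^{3/2}\,dv.
\end{align*}
Differentiate, and use $\int_0^1\big(v^{l-1}(1-v^2)^{3/2}\big)'dv=0$. The result is
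\[
h_l'(1)-h_l(1)=\frac3{B(l-1,\frac52)}\int_0^1v^{l-1}\sqrt{1-v^2}\,dv,
\]
which is $5/2$ for $l=2$ and $105\pi/64$ for $l=3$. Thus $f_2=g_2-\frac19h_2$ and $f_3=g_3-\frac{16}{135\pi}h_3$. In particular
\[
c_{22}=\frac1{12},\qquad c_{24}=\frac5{84},\qquad c_{33}=\frac7{90}-\frac{16}{135\pi}.
\]

\smallskip
\emph{Step 3: integrals containing $w$.}
Write $w=K\,x\cdot y\log r_>+w^\circ$, so that $w^\circ$ is homogeneous of degree $2$. Let $g$ be one of $1,s,t,1/s,1/t$, and let $j$ be its degree.

For $s\ge r$, the average of $gw^\circ$ over the directions of $y$ is
\[
s^{j+2}\Big(\sum_{m\le6}A_m\tau^m+\mathcal R(\tau)\Big),\qquad\mathcal R(\tau)=O(\tau^7).
\]
The $A_m$ are read off from \eqref{eq:Legendre} and \eqref{eq:w}, the mean of $P_l^2$ being $1/(2l+1)$. In $I[gw^\circ]$, the region $s<r$ contributes a multiple of $r^{j+5}$. So does $\mathcal R$, up to $O(r^7)$, as one sees by writing $\int_r^1=\int_r^\infty-\int_1^\infty$. Hence $I[gw^\circ]$ is a polynomial in $r$, plus $-4\pi A_{j+5}r^{j+5}\log r$, plus $O(r^7)$.

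The integral $I[g\,x\cdot y\log r_>]$ vanishes for $g=1,s,1/s$. By \eqref{eq:Legendre}, up to polynomials in $r$, it equals $-\frac{4\pi}{10}r^4\log r$ for $g=1/t$, and $-\frac{4\pi}{140}r^6\log r$ for $g=t$.

The coefficient of $-4\pi r^{j+5}\log r$ in $I[gw]$ is therefore
\begin{align*}
g=1:&\quad c_{05}=0,\\
g=1/s:&\quad c_{04}=-\tfrac1{60},\\
g=s:&\quad c_{06}=\tfrac1{1260},\\
g=1/t:&\quad c_{04}+\frac{c_{13}}3+\frac{c_{22}}5+\frac K{10}=0,\\
g=t:&\quad\frac{c_{04}}3+c_{06}+\frac{c_{13}}{15}-\frac{c_{15}}3+\frac{c_{22}}{35}-\frac{c_{24}}{15}-\frac{c_{33}}{35}+\frac K{140}\\
&\qquad=-\frac2{525}-\frac K{175}+\frac{16}{4725\pi}=-\frac4{945\pi}.
\end{align*}
The last equality uses \eqref{eq:K}.

In $I[y_iw]$ only the component $l=1$ contributes. We have $c_{16}=0$ and $\int_0^1s^4\log r_>\,ds=(r^5-1)/25$. So the same argument shows that $I[y_iw]$ is $x_i$ times a polynomial in $r$, up to $O(r^7)$. Together with Step 1, this proves (a) and (b).

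\smallskip
\emph{Step 4: proof of {\rm(c)}.}
Let $\zeta(y)$ be smooth, supported in $\{s<1\}$, and equal to $1$ for $s\le1/2$. Integration by parts in $y$ gives, in the sense of distributions,
\[
\Delta_xI[\zeta e]=I[\zeta\Delta e]-I[e\Delta\zeta].
\]
By Lemma~\ref{lem:remainder}(a), the integrals over $1/2\le s\le1$ have expansions without logarithms as $r\to0$. By Steps 1 and 3, the right side therefore lies in
\[
r^{-1}\cP_{\le5}+\frac{\pi\alpha_2}{15}\,r^4\log r+O(r^{\nu-2}).
\]
Now $r^{-1}\cP_{\le5}\subset\Delta\cP_{\le6}$ and $\Delta(r^6\log r)=42r^4\log r+13r^4$. Lemma~\ref{lem:Poisson} with $d=3$ gives $\ell(\zeta e)=\pi\alpha_2/630$. Finally $\ell((1-\zeta)e)=0$ by Lemma~\ref{lem:remainder}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Lemma~\ref{lem:expansion} applies to $u$. We first identify the low order terms from \eqref{eq:termwise}. Put $c=c(z)=u(0,0,z)$. Then $u_0=c$, and $u_1-\mu cF$ is linear in $\xi$.

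Since $a'=a$ or $b=0$, the function $|\nabla F|^2+2abJ$ is constant. Hence $F\Delta F-\Delta(F^2/2+2abw)$ is constant. Constants lie in $\Delta(\cE_1\cE_1)$. So do products of linear functions with elements of $\Omega$: indeed $\Delta(rx_i)=4x_i/r$ and $\Delta(ry_i)=2y_i/r$, and the cases of $s$ and $t$ follow by orthogonal changes of variables. As $\Delta_\xi u_2-\mu(\Delta F)u_1$ is constant in $\xi$, and $\Delta_\xi u_3-\mu(\Delta F)u_2\in\cE_1$, we obtain
\begin{equation}\label{eq:u23}
u_2\in2\mu^2abc\,w+\cE_1\cE_1,\qquad
\Delta_\xi u_3\in2\mu^3abc\,(\Delta F)w+\Omega\cE_1\cE_1.
\end{equation}
By Lemma~\ref{lem:integrals}, $\ell$ vanishes on $u_2$, $x_iu_2$, $y_iu_2$ and $ru_2$, and
\begin{equation}\label{eq:ell}
\ell(u_3)=-\frac{2\pi\mu^3a^2bc}{315}=\mu a\,\ell(su_2),\qquad
\ell(tu_2)=\frac{32\mu^2abc}{945}.
\end{equation}

Next we prove the uniform bounds. Put $\cF=\cE_1\cE_1+\C w$ and
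\[
\mathcal G=\cE_0+\cE_1+\cF+\cE_1\cF+\{e\in\cE_3:\Delta e\in\Omega\cF\}.
\]
This is a fixed finite dimensional space, and $\ell$ is defined on it by Lemma~\ref{lem:integrals}. The function $\tilde u=(u-u(0))/\mu$ is bounded by $1$ and satisfies
\[
\Delta\tilde u=\mu(\Delta F+W)\tilde u+u(0)(\Delta F+W).
\]
So Lemmas~\ref{lem:expansion} and \ref{lem:remainder}(b) apply to $\tilde u$ uniformly in $\mu$. Moreover $\tilde u_n=u_n/\mu$ for $n\ge1$.

Expand $\chi$ in $y$ to third order. Note that a function of $(y,z)$ which is $O(s^\sigma)$ belongs to $\cS^\sigma$. Now multiply out the expansions in
\[
\tilde u\,\vartheta\qquad\text{and}\qquad
\mu^{-1}\big(|u|^2-|u(0)|^2\big)\chi=\big(2\operatorname{Re}(\overline{u(0)}\tilde u)+\mu|\tilde u|^2\big)\chi.
\]
By \eqref{eq:u23}, the terms of total degree at most $3$ lie in $\mathcal G$, and they are bounded there uniformly in $z$ and $\mu$. All other terms are uniformly in $\cS^\sigma$, by Lemma~\ref{lem:remainder}. Integrate over $y$, using \eqref{eq:intS} and Lemma~\ref{lem:integrals}, and then over $z$. After subtracting the value at $x=0$, we obtain both expansions with the stated bounds. It remains to compute the coefficients of $r^6\log r$.

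If $b=0$, these coefficients vanish by \eqref{eq:u23}. Let $b\ne0$, so that $a'=a$. In case (a) the coefficient is the integral over $z$ of
\[
\ell(\vartheta_0u_3+\vartheta_1u_2)=\vartheta_0\,\ell(u_3-\mu as\,u_2)=0,
\]
by \eqref{eq:ell}. In case (b) it is the integral over $z$ of $\chi(0,z)$ times
\begin{align*}
2\operatorname{Re}\ell(\overline{u_0}u_3+\overline{u_1}u_2)
&=2\operatorname{Re}\Big(\overline c\,\ell(u_3-\mu as\,u_2)+\overline c\,\mu b\,\ell(tu_2)\Big)\\
&=\frac{64\mu^3ab^2}{945}\,|c|^2.\qedhere
\end{align*}
\end{proof}

\end{document}
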